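\documentclass{amsart}
\usepackage{amssymb,booktabs,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}

\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\HH{H}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\LL{\mathbb{L}}
\newcommand\Wedge{{\textstyle\bigwedge}}
\newcommand\heading[1]{\par\medskip\noindent\textbf{#1.}}

\title{Hodge structures on minimal compactifications of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

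\begin{abstract}
  We show that a smooth projective compactification of~$\CC^n$ with second Betti number~1 need not be of Hodge--Tate type. Every smooth 5-dimensional linear section of~$\Gr(2,6)$ is an example, and the rational Hodge structure of every smooth plane curve occurs on such a compactification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In this paper we construct Fano manifolds of Picard rank~1 which contain affine space as an open subset, and whose cohomology is not spanned by algebraic classes.

\heading{Hirzebruch's problem}
Problem~27 in Hirzebruch's list \cite{Hirzebruch} asks for all compactifications of~$\CC^n$ with second Betti number~1. We only consider smooth projective compactifications, and we call these \emph{minimal} if~$b_2=1$.

For~$n\leq2$ the only one is~$\PP^n$ \cite{RV}. For~$n=3$ the answer is due to Furushima, Nakayama, Peternell, Prokhorov and Schneider, see \cite{PS,Furushima}: one finds~$\PP^3$, the quadric, the quintic del Pezzo 3-fold, and special Fano 3-folds of genus~12. For~$n\geq4$ there is no classification. Examples include rational homogeneous spaces of Picard rank~1, the quintic del Pezzo 4-fold \cite{Prokhorov}, the Fano--Mukai 4-folds of genus~10 \cite{PZ}, and smooth Euler-symmetric varieties of Picard rank~1 \cite{FH}.

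\heading{Hodge structures}
A smooth projective variety is of \emph{Hodge--Tate type} if~$h^{p,q}=0$ for all~$p\neq q$. Every minimal compactification of dimension at most~3 has this property. Rationality alone does not account for this, as the intersection of two quadrics in~$\PP^5$ shows. In higher dimension all the minimal compactifications which we have seen described as such are again of Hodge--Tate type.

One can therefore ask whether this holds for every solution to Hirzebruch's problem. The condition on~$b_2$ is what makes this a question: without it one could blow up any smooth subvariety of the hyperplane at infinity in~$\PP^n$. The answer is negative.

\begin{alphatheorem}
  \label{theorem:main}
  There exist minimal compactifications~$X$ of~$\CC^n$ as follows.
  \begin{enumerate}
    \item For every smooth plane curve~$Y$ of degree~$m\geq3$ there is one with~$n=4m-7$, of Fano index~$2m-3$, such that
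      \[
        \HH^n(X,\QQ)\cong\HH^1(Y,\QQ)(4-2m).
      \]
    \item For every smooth surface~$Y\subset\PP^3$ of degree~$m\geq4$ defined by the determinant of a matrix of linear forms there is one with~$n=4m-8$, of Fano index~$2m-4$, such that~$\HH^2(Y,\QQ)(5-2m)$ is a direct summand of~$\HH^n(X,\QQ)$.
    \item For a general plane curve~$Y$ of degree~$m\geq4$ there is one with~$n=6m-18$, of Fano index~$2m-6$, such that
      \[
        \HH^{2j+1}(X,\QQ)\cong\HH^1(Y,\QQ)(-j)\qquad\text{for }2m-6\leq j\leq4m-13.
      \]
  \end{enumerate}
  None of these is of Hodge--Tate type.
\end{alphatheorem}

The isomorphisms are isomorphisms of Hodge structures. The full cohomology is determined in Proposition~\ref{proposition:classes}, and the first cases are tabulated in Appendix~\ref{section:table}. In the lowest dimension we obtain an entire deformation family.

\begin{alphatheorem}
  \label{theorem:fivefolds}
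  Every smooth 5-fold~$X=\Gr(2,6)\cap\PP^{11}\subset\PP^{14}$ is a minimal compactification of~$\CC^5$, and~$h^{2,3}(X)=1$.
\end{alphatheorem}

These are the Fano 5-folds of index~3 and genus~8 in Mukai's classification \cite{Mukai}.

\heading{Consequences for the classification}
By Theorem~\ref{theorem:main} a solution to Hirzebruch's problem has to accommodate the moduli of plane curves of all degrees.

\begin{alphacorollary}
  \label{corollary:moduli}
  Let~$m\geq3$. There is an irreducible family of minimal compactifications of~$\CC^{4m-7}$ whose base surjects onto the set of isomorphism classes of smooth plane curves of degree~$m$, such that the members isomorphic to any given one have countable image.
\end{alphacorollary}

In this sense the number of moduli is at least~$\binom{m+2}{2}-9$, which is quadratic in the dimension.

\heading{On the methods}
Our varieties are zero loci of sections of~$(\Wedge^2\mathcal{U}^\vee)^{\oplus k}$ on~$\Gr(r,2m)$, so they parametrise subspaces which are isotropic for~$k$ skew forms. We require the forms to have a common isotropic subspace of dimension~$m$. The equations then become affine-linear along the fibres of a projection to~$\Gr(r,m)$, and this produces the open cell. Such sections are not general, so smoothness needs a proof. We reduce it to the fixed points of a~$\CC^*$-action, where it follows from the inequality~$k\binom r2\leq r^2$. The same action gives the cohomology.

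\heading{What remains open}
We do not solve the classification problem. We also do not know whether every minimal compactification of~$\CC^4$ is of Hodge--Tate type, nor whether a minimal compactification can have~$b_3\neq0$, or~$h^{p,q}\neq0$ with~$|p-q|\geq3$.

\heading{Relation to other works}
Linear sections of~$\Gr(2,2m)$ are classical, and so is the relation between their cohomology and that of the dual Pfaffian hypersurface. It goes back to Donagi \cite{Donagi}, and is studied using derived categories in \cite{Kuznetsov,ST}. We rederive the form of it which we need. The 8-folds in the second series belong to a known family of Fano varieties of K3 type, see \cite{ST,FM}.

The closest earlier work is that of Piontkowski--Van de Ven \cite{PV}, who determined the automorphism groups of general linear sections of Grassmannians of lines, and found the 1-dimensional group acting on the general 5-fold in Theorem~\ref{theorem:fivefolds}. Fano 4-folds of degree~14 with a~$\CC^*$-action appear in \cite{fourfolds}, and the case of two skew forms is studied in \cite{Benedetti}; these varieties are of Hodge--Tate type. The use of a torus action to produce cells is due to Bia\l ynicki-Birula \cite{BB}. Our contribution is to exhibit smooth members containing~$\CC^n$ in the three infinite series, and to draw the conclusion for Hirzebruch's problem.

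\heading{Notation}
We work over~$\CC$. Projective spaces and Grassmannians parametrise subspaces, and~$\mathcal{U}$ is the tautological subbundle. By convention~$\PP^{-1}$ and~$\Gr(2,1)$ are empty.

\section{Compactifications and their cohomology}
\subsection{Minimal compactifications}
\begin{definition}
  A \emph{minimal compactification} of~$\CC^n$ is a connected smooth projective variety~$X$ with~$b_2(X)=1$ which has a Zariski open subset isomorphic to~$\CC^n$ as an algebraic variety.
\end{definition}

The following is standard.

\begin{lemma}
  \label{lemma:picard}
  Let~$X$ be a minimal compactification of~$\CC^n$. Then~$D=X\setminus\CC^n$ is an irreducible divisor, and~$\Pic X\cong\mathbb{Z}$.
\end{lemma}

\begin{proof}
  The complement of a dense affine open subset is a divisor. Since~$\CC^n$ has trivial Picard group and only constant units, $\Pic X$ is freely generated by the components of~$D$. In particular~$\Pic^0X=0$, so~$\Pic X$ injects into~$\HH^2(X,\mathbb{Z})$, which has rank~1.
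\end{proof}

\begin{remark}
  The compactly supported cohomology of~$\CC^n$ lives in degree~$2n$, so~$\HH^i(X,\QQ)\cong\HH^i(D,\QQ)$ for~$i\leq2n-2$. The Hodge structures in Theorem~\ref{theorem:main} are thus carried by the irreducible divisor at infinity.
\end{remark}

\subsection{Torus actions and the Grothendieck ring}
\label{subsection:grothendieck}
We write~$[X]$ for the class of~$X$ in the Grothendieck ring of varieties, and~$\LL=[\CC]$. Classes are multiplicative in Zariski locally trivial fibrations. They are preserved by bijective morphisms, because in characteristic~0 these are isomorphisms over the strata of a suitable stratification.

Compactly supported cohomology defines a ring homomorphism to the Grothendieck ring of polarisable rational Hodge structures, which sends~$\LL$ to~$\QQ(-1)$. The category of these Hodge structures is semisimple, and for~$X$ smooth and projective~$\HH^i(X,\QQ)$ is pure of weight~$i$. Hence in this case~$[X]$ determines each~$\HH^i(X,\QQ)$ up to isomorphism. We will compute classes using the main result of \cite{BB}.

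\begin{theorem}[Bia\l ynicki-Birula]
  \label{theorem:bb}
  Let~$\CC^*$ act on a smooth projective variety~$X$, not necessarily connected. For a connected component~$Z$ of the fixed locus let~$\nu(Z)$ be the dimension of the negative weight part of~$\mathrm{T}_zX$, for~$z\in Z$. Then each~$Z$ is smooth, and~$X$ is a disjoint union of locally closed subsets, one for each~$Z$, which are Zariski locally trivial~$\CC^{\nu(Z)}$-bundles over~$Z$. In particular
  \[
    [X]=\sum_Z\LL^{\nu(Z)}[Z]\qquad\text{and}\qquad b_j(X)=\sum_Zb_{j-2\nu(Z)}(Z).
  \]
\end{theorem}

\section{Constructing the compactifications}
We define the varieties in Section~\ref{subsection:setup}, and find the open cell in Section~\ref{subsection:cell}. Smoothness is proven in Section~\ref{subsection:smoothness}, and the cohomology is computed in Section~\ref{subsection:cohomology}.

\subsection{Setting up the construction}
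\label{subsection:setup}
Fix integers~$m>r\geq2$ and~$k\geq1$. Let~$A$ and~$B$ be vector spaces of dimension~$m$, let~$L$ be a vector space of dimension~$k$, and set~$V=A\oplus B$. Consider linear maps
\[
  \phi\colon L\to A^\vee\otimes B^\vee,\qquad\psi\colon L\to\Wedge^2A^\vee.
\]
For~$\ell\in L$ they define a skew form on~$V$ by
\begin{equation}
  \label{equation:omega}
  \omega_\ell(a+b,a'+b')=\psi_\ell(a,a')+\phi_\ell(a,b')-\phi_\ell(a',b).
\end{equation}
Every linear system of skew forms on~$V$ for which~$B$ is isotropic has this shape. The forms give a section~$s$ of the vector bundle~$\mathcal{E}=\Wedge^2\mathcal{U}^\vee\otimes L^\vee$ on~$\Gr(r,V)$, with zero scheme
\[
  X_{\phi,\psi}=\{U\in\Gr(r,V)\mid\omega_\ell|_U=0\text{ for all }\ell\in L\}
\]
of expected dimension
\[
  n=r(2m-r)-k\binom r2.
\]
We abbreviate~$X_\phi=X_{\phi,0}$. Non-zero~$\psi$ will only be needed in Section~\ref{section:fivefolds}.

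The differential of~$s$ at a zero~$U$ is
\begin{equation}
  \label{equation:differential}
  \begin{gathered}
    \mathrm{d}s_U\colon\Hom(U,V/U)\to\Wedge^2U^\vee\otimes L^\vee, \\
    \mathrm{d}s_U(f)(u,u',\ell)=\omega_\ell(f(u),u')+\omega_\ell(u,f(u')).
  \end{gathered}
\end{equation}
The scheme~$X_{\phi,\psi}$ is smooth of dimension~$n$ at~$U$ if and only if this map is surjective.

Finally we denote
\[
  Y_\phi=\{\det\phi_\ell=0\}\subseteq\PP(L).
\]
When we say that~$Y_\phi$ is smooth we mean that it is a smooth hypersurface of degree~$m$, i.e.\ that the differential of~$\ell\mapsto\det\phi_\ell$ is non-zero at every~$\ell\neq0$. By Jacobi's formula this is equivalent to the following two conditions:
\begin{enumerate}
  \item[(S1)] $\phi_\ell$ has corank at most~1 for all~$\ell\neq0$;
  \item[(S2)] if~$\phi_\ell$ has corank~1, with left and right kernels spanned by~$a$ and~$b$, then~$\phi_{\ell'}(a,b)\neq0$ for some~$\ell'\in L$.
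\end{enumerate}
Matrices of corank at least~2 have codimension~4, so by Bertini's theorem~$Y_\phi$ is smooth if~$k\leq4$ and~$\phi$ is general.

\subsection{The open cell}
\label{subsection:cell}
For a subspace~$P\subseteq A$ we define
\begin{equation}
  \label{equation:delta}
  \begin{gathered}
    \delta_P\colon\Hom(P,B)\to\Wedge^2P^\vee\otimes L^\vee, \\
    \delta_P(f)(a,a',\ell)=\phi_\ell(a,f(a'))-\phi_\ell(a',f(a)).
  \end{gathered}
\end{equation}
Exchanging the roles of~$A$ and~$B$ gives a map~$\delta_Q\colon\Hom(Q,A)\to\Wedge^2Q^\vee\otimes L^\vee$ for every subspace~$Q\subseteq B$.

\begin{proposition}
  \label{proposition:cell}
  Assume that~$\delta_P$ is surjective for all~$P\in\Gr(r,A)$. Then for every~$\psi$ there is a hyperplane section of~$X_{\phi,\psi}$, in the Pl\"ucker embedding, whose complement is isomorphic to~$\CC^n$.
\end{proposition}

\begin{proof}
  Choose a subspace~$A'\subset A$ of codimension~$r$, and consider the big cell
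  \[
    G^\circ=\{P\in\Gr(r,A)\mid P\cap A'=0\}\cong\CC^{r(m-r)}.
  \]
  The locus in~$\Gr(r,V)$ where~$U\cap(A'\oplus B)=0$ is the complement of a Pl\"ucker hyperplane. Its points are the graphs of linear maps~$f\colon P\to B$ with~$P\in G^\circ$. This identifies it with the total space of the vector bundle on~$G^\circ$ with fibres~$\Hom(P,B)$.

  By \eqref{equation:omega} the equations for~$X_{\phi,\psi}$ in this total space are
  \[
    \delta_P(f)=-\psi|_P.
  \]
  By assumption the maps~$\delta_P$ form a surjection of vector bundles, which splits because~$G^\circ$ is affine. So the equations have a global solution, and translating by it identifies their zero scheme with the total space of~$\ker\delta$. This is a vector bundle of rank~$rm-k\binom r2$ on an affine space, hence it is trivial by the Quillen--Suslin theorem \cite{Quillen,Suslin}. Its total space is therefore an affine space, of dimension~$r(m-r)+rm-k\binom r2=n$.
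\end{proof}

To verify the assumption we describe the cokernel of~$\delta_P$. Let~$\Phi\colon A\otimes L\to B^\vee$ be the map~$a\otimes\ell\mapsto\phi_\ell(a,-)$.

\begin{lemma}
  \label{lemma:cokernel}
  An element~$\eta\in\Wedge^2P\otimes L$ annihilates the image of~$\delta_P$ if and only if~$\Phi$ vanishes on the image of the contraction~$\iota_\eta\colon P^\vee\to P\otimes L$. In particular, if~$\dim P=2$ and (S1) holds, then~$\delta_P$ is surjective.
\end{lemma}

\begin{proof}
  Choose a basis~$a_1,\ldots,a_p$ of~$P$ and write~$\eta=\sum_{i<j}(a_i\wedge a_j)\otimes\ell_{ij}$. Setting~$\ell_{ji}=-\ell_{ij}$ and~$\ell_{ii}=0$ we obtain
  \[
    \langle\delta_P(f),\eta\rangle=\sum_j\Phi\Big(\sum_ia_i\otimes\ell_{ij}\Big)\big(f(a_j)\big).
  \]
  The vectors~$f(a_j)\in B$ are arbitrary, and the tensors~$\sum_ia_i\otimes\ell_{ij}$ span the image of~$\iota_\eta$. This proves the first claim.

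  If~$p=2$, then a non-zero~$\eta$ equals~$(a_1\wedge a_2)\otimes\ell$ with~$\ell\neq0$. The condition says that~$P$ lies in the left kernel of~$\phi_\ell$, which is excluded by (S1).
\end{proof}

\subsection{Smoothness}
\label{subsection:smoothness}
We now take~$\psi=0$, and let~$t\in\CC^*$ act on~$V$ by~$a+b\mapsto a+tb$. This multiplies each~$\omega_\ell$ by~$t$, so it preserves~$X_\phi$. The fixed points in~$\Gr(r,V)$ are the subspaces~$P\oplus Q$ with~$P\subseteq A$ and~$Q\subseteq B$. Hence the fixed locus of~$X_\phi$ is the disjoint union of
\[
  Z_i=\{(P,Q)\in\Gr(r-i,A)\times\Gr(i,B)\mid\phi_\ell(P,Q)=0\text{ for all }\ell\in L\}
\]
for~$i=0,\ldots,r$. Here~$Z_0=\Gr(r,A)$ and~$Z_r=\Gr(r,B)$. In general~$Z_i$ is the zero locus of the section~$s_i$, induced by~$\phi$, of the vector bundle with fibres~$P^\vee\otimes Q^\vee\otimes L^\vee$.

\begin{definition}
  We say that~$\phi$ is \emph{$r$-regular} if
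  \begin{enumerate}
    \item[(R1)] $\delta_P$ and~$\delta_Q$ are surjective for all~$P\subseteq A$ and~$Q\subseteq B$ of dimension at most~$r$;
    \item[(R2)] the differential of~$s_i$ is surjective at every point of~$Z_i$, for~$i=0,\ldots,r$.
  \end{enumerate}
\end{definition}

\begin{proposition}
  \label{proposition:smooth}
  If~$\phi$ is~$r$-regular, then~$X_\phi$ is smooth of pure dimension~$n$. Along~$Z_i$ the negative weight part of its tangent space has dimension
  \begin{equation}
    \label{equation:nu}
    \nu_i=i(m-r+i)-k\binom i2.
  \end{equation}
\end{proposition}

\begin{proof}
  The set of~$U\in X_\phi$ where~$\mathrm{d}s_U$ is not surjective is closed and~$\CC^*$-invariant. If it is non-empty it contains a fixed point, as~$X_\phi$ is projective. So it suffices to consider~$U=P\oplus Q$ with~$(P,Q)\in Z_i$.

  Because both~$A$ and~$B$ are isotropic, \eqref{equation:differential} is the direct sum of three maps
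  \begin{align*}
    \mathrm{d}^+&\colon\Hom(P,B/Q)\to\Wedge^2P^\vee\otimes L^\vee, \\
    \mathrm{d}^0&\colon\Hom(P,A/P)\oplus\Hom(Q,B/Q)\to P^\vee\otimes Q^\vee\otimes L^\vee, \\
    \mathrm{d}^-&\colon\Hom(Q,A/P)\to\Wedge^2Q^\vee\otimes L^\vee,
  \end{align*}
  whose domains have weights~$1$, $0$ and~$-1$. The map~$\mathrm{d}^0$ is the differential of~$s_i$, so it is surjective by (R2). The composition of~$\mathrm{d}^+$ with~$\Hom(P,B)\to\Hom(P,B/Q)$ is~$\delta_P$, and the analogous composition for~$\mathrm{d}^-$ is~$\delta_Q$ up to sign. So these are surjective by (R1).

  Finally, the negative weight part of the tangent space is~$\ker\mathrm{d}^-$, whose dimension is \eqref{equation:nu}.
\end{proof}

There are two sources of regular tensors.

\begin{lemma}
  \label{lemma:two-regular}
  If~$Y_\phi$ is smooth, then~$\phi$ is~$2$-regular.
\end{lemma}

\begin{proof}
  Condition (R1) is empty for subspaces of dimension at most~1. For planes in~$A$ it follows from Lemma~\ref{lemma:cokernel}, and the same applies to planes in~$B$ because~$\phi_\ell$ is a square matrix.

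  Condition (R2) is empty for~$i=0,2$. Suppose that it fails at a point~$(\CC a,\CC b)$ of~$Z_1$. Then some~$\ell\neq0$ annihilates the image of the differential, which means that~$\phi_\ell(a,-)=0$ and~$\phi_\ell(-,b)=0$. By (S1) the vectors~$a$ and~$b$ span the kernels of~$\phi_\ell$. But~$\phi_{\ell'}(a,b)=0$ for all~$\ell'$ by the definition of~$Z_1$, which contradicts (S2).
\end{proof}

\begin{lemma}
  \label{lemma:general}
  If~$k(r-1)\leq2r$, then a general~$\phi$ is~$r$-regular.
\end{lemma}

\begin{proof}
  The space~$A^\vee\otimes B^\vee\otimes L^\vee$ of all~$\phi$ generates the vector bundle of which~$s_i$ is a section, so (R2) holds for general~$\phi$ by Bertini's theorem.

  By symmetry it remains to prove (R1) for subspaces of~$A$. Suppose that~$\eta\neq0$ annihilates the image of~$\delta_P$. We replace~$P$ by the smallest subspace for which~$\eta\in\Wedge^2P\otimes L$. This does not change the image of~$\iota_\eta$, and makes~$\iota_\eta$ injective. Let~$p=\dim P$, so that~$2\leq p\leq r$.

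  By Lemma~\ref{lemma:cokernel} such a pair~$(P,[\eta])$ forces~$\Phi$ to vanish on a given~$p$-dimensional subspace of~$A\otimes L$. These are~$pm$ independent linear conditions on~$\phi$. On the other hand, the pairs form a variety of dimension at most
  \[
    p(m-p)+k\binom p2-1.
  \]
  We have~$k\leq 2r/(r-1)\leq2p/(p-1)$, so~$k\binom p2\leq p^2$ and this dimension is at most~$pm-1$. Hence the tensors~$\phi$ which admit such a pair lie in a proper closed subset.
\end{proof}

For~$k\geq3$ the solutions to the inequality in Lemma~\ref{lemma:general} are
\[
  (r,k)=(2,3),\ (2,4),\ (3,3),
\]
and these give the three series in Theorem~\ref{theorem:main}.

\subsection{Computing the cohomology}
\label{subsection:cohomology}
\begin{proposition}
  \label{proposition:classes}
  Assume that~$Y=Y_\phi$ is smooth.
  \begin{enumerate}
    \item If~$r=2$, $k\in\{3,4\}$ and~$m\geq k$, then
      \begin{equation}
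        \label{equation:class-two}
        [X_\phi]=(1+\LL^{2m-k})[\Gr(2,m)]+\LL^{m-1}[\PP^{m-1}][\PP^{m-k-1}]+\LL^{2m-k-1}[Y].
      \end{equation}
    \item If~$r=k=3$, $m\geq4$ and~$\phi$ is~$3$-regular, then
      \begin{equation}
        \label{equation:class-three}
        \begin{aligned}
          {}[X_\phi]={}&(1+\LL^{3m-9})[\Gr(3,m)] \\
          &+(\LL^{m-2}+\LL^{2m-5})[\PP^{m-1}][\Gr(2,m-3)]+\sum_{j=2m-6}^{4m-13}\LL^j[Y].
        \end{aligned}
      \end{equation}
  \end{enumerate}
  In both cases~$X_\phi$ is smooth and connected, with~$b_2(X_\phi)=1$.
\end{proposition}

\begin{proof}
  In the first case~$\phi$ is~$2$-regular by Lemma~\ref{lemma:two-regular}. So in both cases Proposition~\ref{proposition:smooth} and Theorem~\ref{theorem:bb} show that~$X_\phi$ is smooth and~$[X_\phi]=\sum_i\LL^{\nu_i}[Z_i]$, where
  \[
    (\nu_0,\ldots,\nu_r)=
    \begin{cases}
      (0,\ m-1,\ 2m-k) & r=2, \\
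      (0,\ m-2,\ 2m-5,\ 3m-9) & r=3.
    \end{cases}
  \]
  Under our assumptions~$\nu_i\geq2$ for all~$i\geq1$. Hence~$X_\phi$ has the same~$b_0$ and~$b_2$ as~$Z_0=\Gr(r,m)$, and both are equal to~1.

  We compute~$[Z_1]$ using the projection to~$\PP(B)$. For~$e\geq0$ let~$S_e\subseteq\PP(B)$ be the locally closed subset of points~$[b]$ for which the map
  \[
    L\to A^\vee,\qquad\ell\mapsto\phi_\ell(-,b)
  \]
  has a kernel of dimension~$e$. The incidence variety~$\{([\ell],[b])\mid\phi_\ell(-,b)=0\}$ is a Zariski locally trivial~$\PP^{e-1}$-bundle over~$S_e$, and by (S1) it maps bijectively onto~$Y$. Therefore
  \begin{equation}
    \label{equation:strata}
    \sum_e[S_e]=[\PP^{m-1}],\qquad\sum_e[S_e][\PP^{e-1}]=[Y].
  \end{equation}
  Over~$S_e$ the spaces~$\{a\in A\mid\phi_\ell(a,b)=0\text{ for all }\ell\}$ form a vector bundle of rank~$m-k+e$, and the preimage of~$S_e$ in~$Z_1$ is its Grassmannian of~$(r-1)$-dimensional subspaces. So
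  \begin{equation}
    \label{equation:z-one}
    [Z_1]=\sum_e[S_e][\Gr(r-1,m-k+e)].
  \end{equation}

  \heading{First case: planes}
  Substituting~$[\PP^{m-k+e-1}]=[\PP^{m-k-1}]+\LL^{m-k}[\PP^{e-1}]$ into \eqref{equation:z-one} and using \eqref{equation:strata} gives
  \[
    [Z_1]=[\PP^{m-1}][\PP^{m-k-1}]+\LL^{m-k}[Y].
  \]
  Together with~$Z_0\cong Z_2\cong\Gr(2,m)$ this proves \eqref{equation:class-two}.

  \heading{Second case: 3-dimensional subspaces}
  A point of~$S_e$ with~$e\geq2$ would give a line contained in the smooth plane curve~$Y$ of degree~$m\geq4$. So only~$e=0,1$ occur, and~$[S_1]=[Y]$ by \eqref{equation:strata}. The identity
  \[
    [\Gr(2,m-2)]=[\Gr(2,m-3)]+\LL^{m-4}[\PP^{m-4}]
  \]
  turns \eqref{equation:z-one} into
  \[
    [Z_1]=[\PP^{m-1}][\Gr(2,m-3)]+\LL^{m-4}[\PP^{m-4}][Y].
  \]
  Exchanging~$A$ and~$B$ does not change~$Y$, so~$[Z_2]=[Z_1]$. The coefficient of~$[Y]$ in~$[X_\phi]$ is thus
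  \[
    (\LL^{m-2}+\LL^{2m-5})\LL^{m-4}[\PP^{m-4}]=\sum_{j=2m-6}^{3m-10}\LL^j+\sum_{j=3m-9}^{4m-13}\LL^j,
  \]
  which proves \eqref{equation:class-three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  We take~$(r,k)=(2,3)$, $(2,4)$ and~$(3,3)$ respectively. Every smooth plane curve of degree~$m$ is defined by the determinant of an~$m\times m$ matrix of linear forms \cite[Proposition~3.1]{Beauville}. So in the first two cases we can choose~$\phi$ with~$Y_\phi=Y$, and it is~$2$-regular by Lemma~\ref{lemma:two-regular}. The same result shows that~$\phi\mapsto Y_\phi$ is dominant for~$k=3$. Hence by Lemma~\ref{lemma:general} a general plane curve equals~$Y_\phi$ for some~$3$-regular~$\phi$, which we use in the third case.

  Set~$X=X_\phi$. By Propositions~\ref{proposition:smooth} and~\ref{proposition:classes} it is connected and smooth with~$b_2=1$, of dimension~$4m-7$, $4m-8$ and~$6m-18$ respectively. By (R1) and Proposition~\ref{proposition:cell} it contains~$\CC^n$ as an open subset, so it is a minimal compactification.

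  The Pl\"ucker line bundle~$\mathcal{O}_X(1)$ has degree~1 on a line in~$\Gr(r,A)\subset X$, so it generates~$\Pic X$ by Lemma~\ref{lemma:picard}. Since~$\det\mathcal{E}=\mathcal{O}(k(r-1))$, adjunction gives~$\omega_X^\vee\cong\mathcal{O}_X(2m-k(r-1))$, and the index is as stated.

  In \eqref{equation:class-two} and \eqref{equation:class-three} the terms which do not involve~$Y$ are polynomials in~$\LL$ with non-negative coefficients. The description of the Hodge structures thus follows from Section~\ref{subsection:grothendieck}. Finally, a smooth plane curve of degree~$m\geq3$ has~$h^{1,0}=\binom{m-1}{2}\neq0$, and a smooth surface in~$\PP^3$ of degree~$m\geq4$ has~$h^{2,0}=\binom{m-1}{3}\neq0$. So~$X$ is not of Hodge--Tate type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:moduli}]
  Take~$(r,k)=(2,3)$, and consider the family of the~$X_\phi$ over the open set of tensors~$\phi$ for which~$Y_\phi$ is smooth. We have seen that all smooth plane curves of degree~$m$ occur, and that~$X_\phi$ determines the Hodge structure~$\HH^1(Y_\phi,\QQ)$. A rational Hodge structure contains countably many lattices, each with at most countably many principal polarisations. By the Torelli theorem only countably many isomorphism classes of curves are possible for a given~$X_\phi$.
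\end{proof}

\heading{An example}
Take~$r=2$, $k=m=3$, and
\[
  \phi_{(x,y,z)}=\begin{pmatrix}-x&z&y\\z&-y&x\\y&x&-z\end{pmatrix}.
\]
Then~$Y_\phi$ is the smooth cubic~$x^3+y^3+z^3+xyz=0$, so~$X_\phi$ is a minimal compactification of~$\CC^5$. Formula \eqref{equation:class-two} reads
\[
  [X_\phi]=(1+\LL^3)[\PP^2]+\LL^2[Y_\phi],
\]
and in particular~$h^{2,3}(X_\phi)=1$.

\section{Fano 5-folds of genus 8}
\label{section:fivefolds}
For~$m=3$ a common isotropic subspace of dimension~$m$ exists for every net of skew forms. This allows us to treat all members of the deformation family without using a torus action on them.

\begin{lemma}
  \label{lemma:isotropic}
  Any three skew forms on a 6-dimensional vector space have a common isotropic subspace of dimension~3.
\end{lemma}

\begin{proof}
  Such subspaces are the zeros of a section of~$(\Wedge^2\mathcal{U}^\vee)^{\oplus3}$ on~$\Gr(3,6)$, a bundle of rank~9 on a variety of dimension~9. If~$x_1,x_2,x_3$ are the Chern roots of~$\mathcal{U}^\vee$, then
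  \[
    c_3(\Wedge^2\mathcal{U}^\vee)=(x_1+x_2)(x_1+x_3)(x_2+x_3)
  \]
  is the Schubert class~$\sigma_{2,1}$. Its dual class is~$\sigma_{3,2,1}$, which occurs with coefficient~2 in~$\sigma_{2,1}^2$ by the Littlewood--Richardson rule. So the top Chern class~$\sigma_{2,1}^3$ has degree~2, and every section has a zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fivefolds}]
  Let~$L\subset\Wedge^2V^\vee$ be the 3-dimensional space of forms which cuts out~$X$ in~$\Gr(2,V)$. By Lemma~\ref{lemma:isotropic} there is a 3-dimensional subspace~$B\subset V$ isotropic for all of them. After choosing a complement~$A$ we have~$X=X_{\phi,\psi}$ for some~$\phi$ and~$\psi$.

  We claim that~$\phi$ satisfies (S1). Otherwise there are~$\ell\neq0$ and a 2-dimensional subspace~$Q\subset B$ with~$\phi_\ell(A,Q)=0$. As~$B$ is isotropic, $Q$ is a point of~$X$ and lies in the kernel of~$\omega_\ell$. By \eqref{equation:differential} the image of~$\mathrm{d}s_Q$ is then annihilated by~$\Wedge^2Q\otimes\ell$. This contradicts the assumption that~$X$ is smooth of dimension~5.

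  Lemma~\ref{lemma:cokernel} and Proposition~\ref{proposition:cell} now show that~$X$ contains~$\CC^5$ as an open subset. By the Lefschetz hyperplane theorem~$X$ is connected with~$b_2=1$, so it is a minimal compactification.

  The smooth 5-dimensional linear sections form a smooth projective family over an open subset of~$\Gr(3,\Wedge^2V^\vee)$, so they all have the same Hodge numbers. This family contains the example at the end of Section~\ref{subsection:cohomology}, hence~$h^{2,3}(X)=1$.
\end{proof}

\appendix
\section{Invariants in low dimensions}
\label{section:table}
The table lists the varieties from Theorem~\ref{theorem:main} of dimension at most~9. The values are read off from \eqref{equation:class-two} and \eqref{equation:class-three}. The last column contains all non-zero~$h^{p,q}$ with~$p<q$.

\medskip
\begin{center}
  \begin{tabular}{cccll}
    \toprule
    $n$ & $(r,k,m)$ & index & $b_0,b_2,\ldots,b_{2n}$ & off-diagonal Hodge numbers \\
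    \midrule
    5 & $(2,3,3)$ & 3 & $1,1,2,2,1,1$ & $h^{2,3}=1$ \\
    6 & $(3,3,4)$ & 2 & $1,1,2,4,2,1,1$ & $h^{2,3}=h^{3,4}=3$ \\
    8 & $(2,4,4)$ & 4 & $1,1,2,2,24,2,2,1,1$ & $h^{3,5}=1$ \\
    9 & $(2,3,4)$ & 5 & $1,1,2,2,3,3,2,2,1,1$ & $h^{4,5}=3$ \\
    \bottomrule
  \end{tabular}
\end{center}

\end{document}
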